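\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\free}{\mathrm{free}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Permuted unitarily invariant matrices]{Permuted unitarily invariant matrices: exact conditions for freeness and strong convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Popa gave sufficient conditions on entry permutations under which the permuted powers of a Haar unitary matrix are asymptotically circular, free from each other and free from the unpermuted matrix. We give conditions that are necessary and sufficient. We also determine exactly when the convergence is strong, that is, when it holds for the operator norms of all polynomials. For a single permutation, the convergence of one fourth moment already forces strong convergence of the family of all permuted powers. Sufficiency is proved for every bounded unitarily invariant family with a limit distribution. In particular, the freeness conjectured by Mandarino, Linowski and \.{Z}yczkowski holds in the strong sense.
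\end{abstract}
\maketitle

\section{Introduction}

Rearranging the entries of a random matrix can make it asymptotically free from itself. Conditions on the rearrangement that have this effect are known for Gaussian matrices \cite{PopaG}, Wigner matrices \cite{Au} and Haar unitaries \cite{MPS}. The main examples, the partial transpose and the mixing map (or realignment), come from quantum information theory.

Let $U$ be an $N\times N$ Haar unitary and, for a permutation $\sigma$ of $[N]^2$, put $[A^\sigma]_{i,j}=[A]_{\sigma(i,j)}$. Mandarino, Linowski and \.{Z}yczkowski \cite{MLZ} found numerical evidence that the mixing map makes the powers of $U$ asymptotically free. Popa \cite[Theorem 4.3]{Popa} proved this. More generally, he showed that the matrices $(U^l)^{\tau_a}$ are asymptotically free circular, and free from $U$, whenever $\tau_1,\dots,\tau_P$ satisfy two counting conditions (see Remark \ref{rem:popa}). For partial transposes, Mingo and Popa \cite{MP} and Nechita and Park \cite{NP} have since treated general unitarily invariant ensembles. All these results concern traces, so they do not exclude outlying eigenvalues. Results on norms are available for particular models, such as partial transposes of Wishart matrices \cite{Aub,FS} (see also \cite{YZ}) and, up to a constant factor, of random projections \cite{Mon}.

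We improve Popa's theorem in three ways. The statements involve a number $r(\sigma)$, which measures the proportion of rectangles that $\sigma$ maps to rectangles, and an overlap matrix $K(\sigma,\rho)$.
\begin{itemize}
\item The conclusion of Popa's theorem holds if and only if $r(\tau_a)\to0$ and the overlap matrices tend to $0$ in the normalized Hilbert--Schmidt norm. It then holds almost surely.
\item It holds in the strong sense if and only if, in addition, the overlap matrices, including those with the identity permutation, tend to $0$ in operator norm. For the permuted powers alone and one permutation $\sigma$, no overlap condition is needed: if $\E\tr|U^\sigma|^4\to2$, then $((U^l)^\sigma)_{l\ge1}$ converges strongly to a free circular family.
\item The powers of $U$ can be replaced by any bounded unitarily invariant family with a limit distribution.
\end{itemize}
To our knowledge, the strong convergence is new even for the mixing map.

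The method differs from the moment counting in \cite{MPS,Popa}. We conjugate the matrix by many small random rotations, a discrete form of Voiculescu's liberation process \cite{Voi}. This writes it, up to a small error, as a sum of conditionally Gaussian commutators. We then treat these one at a time, as in Lindeberg's argument, using the intrinsic freeness theorem of Bandeira, Boedihardjo and van Handel \cite{BBvH}. The main work is to show that the conditional covariances of the permuted commutators become scalar in operator norm. The role of the fourth moment is reminiscent of \cite{KNPS}, although that result is not used.

Section 2 fixes the notation and states the results that we quote. Section 3 contains estimates for arbitrary entry permutations, a lemma on Gaussian matrices, and the decomposition into commutators. Section 4 states and proves the main results, Theorems \ref{thm:general} and \ref{thm:haar}. Section 5 applies them to partial transposes, to the mixing map, and to permutations that violate both of Popa's conditions.

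\section{Background and notation}

\subsection{Notations}
Matrices and permutations depend on $N$, which tends to infinity along an arbitrary infinite set of integers. This dependence is suppressed. We write $\tr=N^{-1}\Tr$, $\|\cdot\|$ for the operator norm and the Euclidean norm, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and
\[
\|A\|_2=N^{-1/2}\|A\|_{\HS},\qquad A^\circ=A-\tr(A)I .
\]
The letters $C,c$ denote positive absolute constants, and ``w.h.p.'' means with probability tending to $1$. Throughout, $V$ is a Haar unitary and $G_1,G_2,\dots$ are GUE matrices with entries of variance $1/N$, all independent. A family of random matrices is \emph{unitarily invariant} if its law does not change under simultaneous unitary conjugation.

A \emph{polynomial} is a non-commutative $*$-polynomial with coefficients independent of $N$. Limit variables belong to a unital $C^*$-algebra with a faithful tracial state $\varphi$. A family $\mathbf A$ of matrices converges to $\mathbf a$ \emph{in distribution} if $\tr Q(\mathbf A)\to\varphi(Q(\mathbf a))$ for every polynomial $Q$, and \emph{strongly} if also $\|Q(\mathbf A)\|\to\|Q(\mathbf a)\|$. A \emph{semicircular system} is a family $(y_a)$, closed under adjoints, of complex linear combinations of free standard semicircular elements. Its distribution is determined by the numbers $\varphi(y_ay_b^*)$.

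Let $t(i,j)=(j,i)$ and $\tilde\sigma=t\sigma t$, so that $(A^\sigma)^*=(A^*)^{\tilde\sigma}$. Let $J_\sigma$ be the $N^2\times N^2$ matrix whose $((i,k),(j,l))$ entry is $1$ if $\sigma(i,j)=(k,l)$ and $0$ otherwise. Define
\begin{align*}
r(\sigma)&=N^{-4}\big(\|J_\sigma J_\sigma^*\|_{\HS}^2+\|J_{t\sigma}J_{t\sigma}^*\|_{\HS}^2\big),\\
[K(\sigma,\rho)]_{i,i'}&=N^{-1}\big|\{j:\ \sigma(i,j)=\rho(i',j)\}\big| .
\end{align*}
Thus $\|J_\sigma J_\sigma^*\|_{\HS}^2$ counts the quadruples $(i,i',j,j')$ for which the images of $(i,j)$, $(i,j')$, $(i',j)$, $(i',j')$ have the form $(k,l)$, $(k,l')$, $(k',l)$, $(k',l')$. We have $K(\sigma,\sigma)=I$, and $r(\tilde\sigma)=r(\sigma)$ because $J_{\tilde\sigma}=J_\sigma^T$.

For $\Sigma\in M_N\otimes M_N$ define a linear map on $M_N$ by
\[
[\eta^\Sigma_{\sigma,\rho}(A)]_{i,i'}=\frac1N\sum_{j,j'}\Sigma_{\sigma(i,j),\rho(i',j')}A_{j,j'} .
\]
We omit $\Sigma$ when it is the identity, so that $\eta_{\sigma,\rho}(I)=K(\sigma,\rho)$. If random matrices $H,H'$ satisfy $\E[H_\alpha\overline{H'_\beta}]=\Sigma_{\alpha,\beta}/N$ for $\alpha,\beta\in[N]^2$, then $\E[H^\sigma A(H'^\rho)^*]=\eta^\Sigma_{\sigma,\rho}(A)$.

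For $\xi\in\C^N$, let $R^\sigma_\xi$ be the $N\times N^2$ matrix with entry $\overline{\xi_i}$ in position $(j,\sigma(i,j))$ for all $i,j$, and zeros elsewhere. Then $R^\sigma_\xi(R^\sigma_\xi)^*=\|\xi\|^2I$, and
\begin{equation}\label{eq:R}
\xi^*\eta^\Sigma_{\sigma,\rho}(A)\zeta=\tr\big(A^TR^\sigma_\xi\Sigma(R^\rho_\zeta)^*\big),
\qquad\text{so}\qquad \|\eta^\Sigma_{\sigma,\rho}(A)\|\le\|\Sigma\|\,\|A\|_2 .
\end{equation}
For $v\in\C^N$, let $S^\sigma_\xi(v)$ be the $N\times N$ matrix of the map $w\mapsto R^\sigma_\xi(v\otimes w)$. Its $(j,l)$ entry is $\sum_{i,k}\overline{\xi_i}v_k[J_\sigma]_{(i,k),(j,l)}$. The map $w\mapsto R^\sigma_\xi(w\otimes v)$ is then $S^{t\sigma}_\xi(v)$. For every orthonormal basis $(v_m)$,
\begin{equation}\label{eq:S}
\|S^\sigma_\xi(v)\|\le\|\xi\|\|v\|,\qquad
\sum_m\|S^\sigma_\xi(v_m)\|_2^2=\|\xi\|^2,\qquad
\tr S^\sigma_\xi(v)=\xi^*K(\sigma,\id)v .
\end{equation}
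Finally, put
\[
|\xi|_\sigma=\max_{\|v\|=1}\max\big\{\|S^\sigma_\xi(v)\|_2,\ \|S^{t\sigma}_\xi(v)\|_2\big\}.
\]
This is a norm, and $N^{-1/2}\|\xi\|\le|\xi|_\sigma\le\|\xi\|$ by \eqref{eq:S}.

\subsection{Review of the results used}\label{sec:review}
\

\smallskip\noindent\textbf{(A) Weingarten calculus} \cite{CS}. For $N\ge p$,
\[
\E\prod_{s=1}^pV_{i_s,j_s}\overline{V_{i'_s,j'_s}}=\sum_{\pi,\pi'\in S_p}\mathrm{Wg}_N(\pi^{-1}\pi')\prod_s\delta_{i_s,i'_{\pi(s)}}\delta_{j_s,j'_{\pi'(s)}},
\]
where $\mathrm{Wg}_N=O(N^{-p})$. For $p=2$ its values are $1/(N^2-1)$ at the identity and $-1/(N(N^2-1))$ at the transposition. Hence, if $\Tr D'=0$,
\begin{equation}\label{eq:two}
\E\,[VDV^*]_{i,j}[VD'V^*]_{k,l}=\frac{\Tr(DD')}{N^2-1}\Big(\delta_{i,l}\delta_{j,k}-\frac1N\delta_{i,j}\delta_{k,l}\Big).
\end{equation}
In particular, for a traceless contraction $D$, a linear map $\Lambda$ from $M_N$ to a Hilbert space, and the matrix units $E_{ij}$,
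\begin{equation}\label{eq:lin}
\E\|\Lambda(VDV^*)\|^2\le\frac2N\sum_{i,j}\|\Lambda(E_{ij})\|^2 .
\end{equation}

\smallskip\noindent\textbf{(B) Concentration.} If a real function $f(V,G_1,\dots,G_n)$ is $\ell$-Lipschitz for the $\ell^2$-sum of the Hilbert--Schmidt distances, then $\Prob(|f-\E f|>u)\le2e^{-cNu^2/\ell^2}$. This follows by tensorizing the logarithmic Sobolev inequality on the unitary group \cite{MM} with the Gaussian one.

\smallskip\noindent\textbf{(C) Nets.} The unit ball of any norm on $\C^N$ contains a $\frac14$-net, for that norm, with at most $9^{2N}$ points. The supremum of the norm of a real-bilinear map over a product of two unit balls is at most twice its maximum over the product of such nets. We also use the dual Sudakov inequality \cite{PT}: for any norm $|\cdot|$ on $\C^N$, the \emph{Euclidean} unit ball contains an $\varepsilon$-net for $|\cdot|$ with at most $\exp(C\varepsilon^{-2}(\E|g|)^2)$ points. Here and below $g$ is a standard complex Gaussian vector.

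\smallskip\noindent\textbf{(D) Intrinsic freeness} \cite[Theorems 2.1 and 2.7]{BBvH}. Let $H=A_0+\sum_\alpha g_\alpha A_\alpha$, with self-adjoint $d\times d$ coefficients and independent standard real Gaussians $g_\alpha$. Let $H^{\free}=A_0\otimes1+\sum_\alpha A_\alpha\otimes s_\alpha$, with free standard semicircular $s_\alpha$. Put
\[
v^2=\sup_{\|M\|_{\HS}\le1}\sum_\alpha|\Tr(A_\alpha M)|^2,\qquad w^2=v\,\Big\|\sum_\alpha A_\alpha^2\Big\|^{1/2}.
\]
Then $|(\E\tr H^{2p})^{1/2p}-((\tr\otimes\varphi)(H^{\free})^{2p})^{1/2p}|\le2p^{3/4}w$. Moreover, with probability at least $1-e^{-u^2}$, the spectrum of $H$ lies within distance $C(w(\log d)^{3/4}+vu)$ of the spectrum of $H^{\free}$.

\smallskip\noindent\textbf{(E) Linearization} \cite[Section 2]{HT}. Let $\mathbf a,\mathbf b$ be finite self-adjoint tuples in unital $C^*$-algebras. Suppose that $\mathrm{sp}\,\mathcal L(\mathbf b)\subseteq\mathrm{sp}\,\mathcal L(\mathbf a)$ for every pencil $\mathcal L(\mathbf a)=M_0\otimes1+\sum_jM_j\otimes a_j$ whose coefficients are self-adjoint matrices over $\mathbb Q+\ii\mathbb Q$. Then $\|Q(\mathbf b)\|\le\|Q(\mathbf a)\|$ for every polynomial $Q$.

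\smallskip\noindent\textbf{(F) Toeplitz relations.} Let $\mathcal B\subseteq\mathcal C$ be a unital inclusion of $C^*$-algebras and $\varphi$ a faithful tracial state on $\mathcal B$. Suppose that $T_1,\dots,T_p\in\mathcal C$ satisfy $T_j^*bT_k=\delta_{j,k}\varphi(b)1$ for all $b\in\mathcal B$. If $s_1,\dots,s_p$ are free standard semicircular elements, free from $\mathcal B$, then there is a $*$-homomorphism $C^*(\mathcal B,s_1,\dots,s_p)\to\mathcal C$ that fixes $\mathcal B$ and sends $s_j$ to $T_j+T_j^*$. This is the universal property of Pimsner's Toeplitz algebra \cite[Theorem 3.4]{Pim}, combined with Shlyakhtenko's description of that algebra as a reduced free product \cite{Shl}; see also his appendix to \cite{Male}.

\smallskip\noindent\textbf{(G) Free stochastic integrals} \cite[Theorems 3.2.1 and 4.1.2]{BS}. For a free Brownian motion $(S_u)$ and adapted, piecewise norm-continuous processes $a_u,b_u$,
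\[
\Big\|\int a_u\,dS_u\,b_u\Big\|\le2\sqrt2\Big(\int\|a_u\|^2\|b_u\|^2du\Big)^{1/2}.
\]
If $s_k=S_k-S_{k-1}$ and $d$ is measurable at time $k-1$, the It\^o product formula gives
\[
s_kds_k-\varphi(d)=\int_{k-1}^k\big((S_u-S_{k-1})d\big)\,dS_u+\int_{k-1}^kdS_u\,\big(d(S_u-S_{k-1})\big).
\]
Consequently, let $s_1,\dots,s_n$ be free standard semicircular elements, free from $\mathcal B$, and let $a_k,b_k,d_k\in C^*(\mathcal B,s_1,\dots,s_{k-1})$. Then
\begin{align}
\Big\|\sum_ka_ks_kb_k\Big\|&\le2\sqrt2\Big(\sum_k\|a_k\|^2\|b_k\|^2\Big)^{1/2},\label{eq:BG1}\\
\Big\|\sum_ka_k\big(s_kd_ks_k-\varphi(d_k)\big)b_k\Big\|&\le8\Big(\sum_k\|a_k\|^2\|d_k\|^2\|b_k\|^2\Big)^{1/2}.\label{eq:BG2}
\end{align}

\section{Preliminary results}

\subsection{Estimates for arbitrary entry permutations}

\begin{lemma}\label{lem:union}
Let $\Omega$ be an event that holds w.h.p. Let $\mathcal F$ be a finite set of functions of $(V,G_1,\dots,G_n)$, each $\ell$-Lipschitz on $\Omega$ and each satisfying $\Prob(|f|>m)\le\frac14$. Here $\mathcal F,\ell,m$ may depend on $N$. Then, w.h.p.,
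\[
\max_{f\in\mathcal F}|f|\le m+C\ell\sqrt{N^{-1}\log(N|\mathcal F|)} .
\]
\end{lemma}

\begin{proof}
Extend $|f|$ from $\Omega$ to an $\ell$-Lipschitz function $\hat f$ on the whole space. For large $N$ we have $\Prob(\hat f\le m)\ge\frac12$, so (B) gives $\E\hat f\le m+C\ell/\sqrt N$. Now apply (B) again, with a union bound.
\end{proof}

\begin{lemma}\label{lem:bounded}
There is an absolute constant $C_0$ such that $\Prob(\|X^\sigma\|>C_0\|X\|)\le e^{-N}$ for every permutation $\sigma$ and every traceless unitarily invariant random matrix $X$.
\end{lemma}

\begin{proof}
By conjugating with an independent Haar unitary and conditioning, we may assume that $X=VDV^*$ with $D$ deterministic. For vectors $\xi,\zeta$ in the unit ball, $\xi^*X^\sigma\zeta$ has mean zero. It is $2\|D\|$-Lipschitz in $V$, because permuting entries preserves $\|\cdot\|_{\HS}$. Apply (B) to its real and imaginary parts, and take a union bound over a product of two $\frac14$-nets.
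\end{proof}

\begin{lemma}\label{lem:entropy}
We have $\E|g|_\sigma^4\le N^2r(\sigma)+2N$. In particular, if $r(\sigma)\to0$, then for each $\varepsilon>0$ the Euclidean unit ball contains an $\varepsilon$-net for $|\cdot|_\sigma$ with $e^{o(N)}$ points.
\end{lemma}

\begin{proof}
The number $\max_{\|v\|=1}\|S^\sigma_g(v)\|_2^2$ is the norm of the Gram matrix
\[
\Theta_{k,k'}=\tr\big(S^\sigma_g(e_k)S^\sigma_g(e_{k'})^*\big)=\frac1N\sum_{i,i'}\overline{g_i}g_{i'}[J_\sigma J_\sigma^*]_{(i,k),(i',k')} .
\]
Since $\sigma$ is bijective, $\sum_i[J_\sigma J_\sigma^*]_{(i,k),(i,k')}=N\delta_{k,k'}$. The identity $\E|g^*Mg|^2=|\Tr M|^2+\|M\|_{\HS}^2$ therefore gives
\[
\E\|\Theta\|^2\le\E\|\Theta\|_{\HS}^2=N+N^{-2}\|J_\sigma J_\sigma^*\|_{\HS}^2 .
\]
Add the same estimate for $t\sigma$. The second assertion follows from (C).
\end{proof}

Call $\Sigma$ \emph{elementary} if $\Sigma=VDV^*\otimes(VD'V^*)^T$, where each of the deterministic matrices $D,D'$ is a traceless contraction or the identity, and they are not both the identity.

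\begin{lemma}\label{lem:second}
Let $\Sigma$ be elementary and let $\xi,\zeta$ be deterministic unit vectors.
\begin{enumerate}
\item[(i)] If $D,D'$ are both traceless, then $\E\|R^\sigma_\xi\Sigma(R^\rho_\zeta)^*\|_2^2\le C/N$.
\item[(ii)] Let $\Sigma=I\otimes B^T$. There is a deterministic orthonormal basis $(v_m)$ such that, with $S_m=S^\sigma_\xi(v_m)$ and $S'_m=S^\rho_\zeta(v_m)$, for every $q\ge1$,
\[
R^\sigma_\xi\Sigma(R^\rho_\zeta)^*=\sum_mS_mB^TS_m'^*,\qquad
\E\Big\|\sum_{m\ge q}S_mB^TS_m'^*\Big\|_2^2\le2\min\{|\xi|_\sigma^2,\ 1/q\}.
\]
For $\Sigma=B\otimes I$ the same holds with $B$ in place of $B^T$, and with $t\sigma,t\rho$ in the definitions of $S_m,S'_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrices $\Pi=(R^\sigma_\xi)^*R^\sigma_\xi$ and $\Pi'=(R^\rho_\zeta)^*R^\rho_\zeta$ are projections of rank $N$, and we must bound $N^{-1}\E\Tr(\Pi\Sigma\Pi'\Sigma^*)$. By (A) with $p=4$, the expectation is a sum of $(4!)^2$ products of three factors.

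The first factor is a value of $\mathrm{Wg}_N$, which is $O(N^{-4})$. The second is the product of traces of words in $D,D',D^*,D'^*$ along the cycles of a permutation of four points. It vanishes if this permutation has a fixed point, so its modulus is at most $N^2$.

The third factor is obtained from $\Pi_{(k_1,l_1),(k_2,l_2)}\Pi'_{(k_3,l_3),(k_4,l_4)}$ by identifying the eight indices in pairs and summing. We claim that its modulus is at most $N^2$. The number of pairs joining $\Pi$ to $\Pi'$ is four, two or zero. If it is four, Cauchy--Schwarz gives the bound $\|\Pi\|_{\HS}\|\Pi'\|_{\HS}=N$. If it is two, each projection first undergoes one internal contraction, which multiplies its Hilbert--Schmidt norm by at most $\sqrt N$, and we obtain $N^2$. If it is zero, each projection contributes a sum of the form $\sum\Pi_{(k,l),(k,l)}$, $\sum\Pi_{(k,l),(l,k)}$ or $\sum\Pi_{(k,k),(l,l)}$, and each of these has modulus at most $N$. This proves the claim, and (i) follows.

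(ii) The expansion holds for every orthonormal basis. Choose one that diagonalizes the form $v\mapsto\|S^\sigma_\xi(v)\|_2^2$, with decreasing eigenvalues. Then $\tr(S_{m'}^*S_m)=0$ for $m\ne m'$, and $\|S_q\|_2^2\le\min\{|\xi|_\sigma^2,1/q\}$ by \eqref{eq:S}. By \eqref{eq:lin}, the expectation is at most
\[
2\sum_{m,m'\ge q}\tr(S_{m'}^*S_m)\tr(S_m'^*S'_{m'})=2\sum_{m\ge q}\|S_m\|_2^2\|S'_m\|_2^2\le2\|S_q\|_2^2 .
\]
For $B\otimes I$, exchange the tensor factors.
\end{proof}

The next estimate is uniform in $A$, so it may be applied to matrices $A$ that depend on $V$.

\begin{lemma}\label{lem:uniform}
Let $\Sigma$ be elementary and let $\sigma,\rho$ be arbitrary. Then w.h.p., simultaneously for all $\xi,\zeta\in\C^N$ and $A\in M_N$,
\begin{align}
|\xi^*\eta^\Sigma_{\sigma,\rho}(A)\zeta|&\le C\min\big\{|\xi|_\sigma\|\zeta\|,\ \|\xi\|\,|\zeta|_\rho\big\}\,\|A\|_2,\label{eq:unif}\\
\|\eta^\Sigma_{\sigma,\rho}(A)\|_2&\le C\big(r(\sigma)+2/N\big)^{1/4}\|A\|_2 .\label{eq:unif2}
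\end{align}
\end{lemma}

\begin{proof}
Put $F_{\xi,\zeta}=\|R^\sigma_\xi\Sigma(R^\rho_\zeta)^*\|_2$. Lemma \ref{lem:second} and the inequality $|\xi|_\sigma^2\ge\|\xi\|^2/N$ give $\E F_{\xi,\zeta}^2\le C|\xi|_\sigma^2\|\zeta\|^2$. For any $M\in M_N$,
\[
\|R^\sigma_\xi(M\otimes I)\|_{\HS}^2=\sum_k\|S^\sigma_\xi(Me_k)\|_{\HS}^2\le N|\xi|_\sigma^2\|M\|_{\HS}^2,
\]
and likewise for $I\otimes M$. Changing the two tensor factors of $\Sigma$ one after the other, we see that $F_{\xi,\zeta}$ is $4|\xi|_\sigma\|\zeta\|$-Lipschitz in $V$.

Apply Lemma \ref{lem:union}, with $\xi$ in a $\frac14$-net of the unit ball of $|\cdot|_\sigma$ and $\zeta$ in a $\frac14$-net of the Euclidean ball. By (C), w.h.p.\ $F_{\xi,\zeta}\le C|\xi|_\sigma\|\zeta\|$ for all $\xi,\zeta$. Since $\Sigma^*$ is also elementary, the roles of $(\sigma,\xi)$ and $(\rho,\zeta)$ can be exchanged. Now \eqref{eq:R} gives \eqref{eq:unif}.

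On this event, averaging over an independent $g$ gives
\[
\|\eta^\Sigma_{\sigma,\rho}(A)\|_2^2=N^{-1}\E_g\|g^*\eta^\Sigma_{\sigma,\rho}(A)\|^2\le C^2N^{-1}\|A\|_2^2\,\E|g|_\sigma^2,
\]
and \eqref{eq:unif2} follows from Lemma \ref{lem:entropy}.
\end{proof}

\subsection{Gaussian families}
Let $\mathbf H=(H_a)$ be a finite family, closed under adjoints, whose entries have centered, jointly Gaussian real and imaginary parts. We call it \emph{flat} if, for some $L$ independent of $N$,
\[
\E|\Tr(H_aM)|^2\le LN^{-1}\|M\|_{\HS}^2\qquad\text{for all }M .
\]
By a net argument, $\|H_a\|$ is then bounded w.h.p.\ and has bounded moments. The singular value decomposition of $A$ and Cauchy--Schwarz give
\begin{equation}\label{eq:flat}
\|\E[H_aAH_b]\|\le L\tr|A|\le L\|A\|_2 .
\end{equation}

The following lemma adapts the strong asymptotic freeness theorem of \cite{BBvH} by means of Shlyakhtenko's argument in the appendix to \cite{Male}. We make no claim of novelty for it; see \cite{JLNP,GK} for related operator-valued results.

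\begin{lemma}\label{lem:gauss}
Let $\mathbf H$ be flat.
\begin{enumerate}
\item[(i)] Let $W=A_0H_{a_1}A_1\cdots H_{a_m}A_m$, with deterministic $A_j$ of bounded norm. For a non-crossing pairing $\pi$ of $[m]$, let $W_\pi$ be obtained by repeatedly replacing an innermost paired factor $H_aAH_b$ by $\E[H_aAH_b]$. Then $\tr W-\sum_\pi\tr W_\pi\to0$ in probability.
\item[(ii)] Let a deterministic tuple $\mathbf A$ converge strongly to $\mathbf a$. Suppose that there are numbers $c_{ab}$ such that
\[
\|\E[H_aAH_b^*]-c_{ab}\tr(A)I\|\to0
\]
for every polynomial $A$ in $\mathbf A$. Then $(\mathbf A,\mathbf H)\to(\mathbf a,\mathbf h)$ strongly, in probability, where $\mathbf h$ is a semicircular system free from $\mathbf a$ with $\varphi(h_ah_b^*)=c_{ab}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Gaussian Poincar\'e inequality gives $\mathrm{Var}(\tr W)=O(N^{-2})$. Write $W=W_1\cdots W_{2p}$, where each factor is deterministic or one of the $H_a$, inserting an identity if necessary. Put $Z=\sum_jE_{j,j+1}\otimes W_j$, with indices modulo $2p$. Then $\tr Z^{2p}=\tr W$.

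Let $Z_z=\operatorname{Re}Z+z\operatorname{Im}Z$. For real $z$, the parameters in (D) are $v=O(N^{-1/2})$ and $w=O(N^{-1/4})$, and the moments of $Z_z$ are bounded. Hence
\[
\E\tr Z_z^{2p}-(\tr\otimes\varphi)(Z_z^{\free})^{2p}\to0 .
\]
This difference is a polynomial in $z$ of degree at most $2p$, so it also tends to $0$ at $z=\ii$. By the free Wick formula, the second term at $z=\ii$ equals $\sum_\pi\tr W_\pi$.

(ii) Convergence in distribution follows from (i). It implies the lower bound on norms, because $\varphi$ is faithful.

For the upper bound, take real and imaginary parts and make a real linear change of variables. We may then assume that the $H_a$ are self-adjoint and that $(c_{ab})$ is diagonal with entries $0$ or $1$. Write $H_a=\sum_\alpha g_\alpha H_{a,\alpha}$, and put $T_a=\sum_\alpha H_{a,\alpha}\otimes\ell_\alpha$, where the $\ell_\alpha$ are the creation operators on a full Fock space $\mathfrak F$. Then
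\[
H_a^{\free}=T_a+T_a^*,\qquad T_a^*(A\otimes1)T_b=\E[H_aAH_b]\otimes1 .
\]
Let $\mathcal C$ be the quotient of $\prod_NM_N\otimes B(\mathfrak F)$ by the sequences tending to zero in norm. Strong convergence embeds $\mathcal B=C^*(1,\mathbf a)$ in $\mathcal C$. The classes of the $T_a$ with $c_{aa}=0$ vanish, and the others satisfy the relations in (F). So there is a unital $*$-homomorphism that sends $(\mathbf a,\mathbf h)$ to the class of $(\mathbf A,\mathbf H^{\free})$.

Take $\mathbf A$ self-adjoint, as we may. For each pencil $\mathcal L$, the spectrum of $\mathcal L(\mathbf A,\mathbf H^{\free})$ therefore lies within $o(1)$ of that of $\mathcal L(\mathbf a,\mathbf h)$. By (D) with $u^2=2\log N$ and Borel--Cantelli, the same holds almost surely for $\mathcal L(\mathbf A,\mathbf H)$, simultaneously for all rational pencils. Applying (E) in $\prod M_N/\bigoplus M_N$ gives $\limsup\|Q(\mathbf A,\mathbf H)\|\le\|Q(\mathbf a,\mathbf h)\|$.
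\end{proof}

We shall apply the lemma conditionally. The matrices $A_j$ or $\mathbf A$ and the covariance of $\mathbf H$ are then random, the norm bounds hold w.h.p., and the limits in the hypotheses hold in probability. The conclusions still hold in probability. Indeed, every subsequence has a further subsequence along which the countably many hypotheses hold almost surely, and along it one can condition and use dominated convergence.

\subsection{Decomposition into commutators}\label{sec:decomp}
Fix $0<h<1$, put $\lambda=1-h^2$, and fix $n$ with $\lambda^n\le h$. Given a matrix $X^{(0)}$, define, for $1\le k\le n$,
\begin{gather*}
X^{(k)}=e^{\ii hG_k}X^{(k-1)}e^{-\ii hG_k},\qquad Z^{(k)}=\ii[G_k,X^{(k-1)}],\\
\Delta=X^{(n)}-h\sum_{k=1}^n\lambda^{n-k}Z^{(k)} .
\end{gather*}

\begin{lemma}\label{lem:decomp}
If $X^{(0)}=VDV^*$ with $D$ a traceless contraction, then $\limsup_N\E\|\Delta\|\le56h$.
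\end{lemma}

\begin{proof}
We first use a convexity argument of the kind found in \cite{ASY}. As a function of a deterministic initial matrix, $\E\|\Delta\|$ is a seminorm invariant under unitary conjugation. An extreme point of $\{d\in[-1,1]^N:\sum d_i=0\}$ has all coordinates equal to $\pm1$, apart from one zero when $N$ is odd. Hence $\operatorname{Re}D$ and $\operatorname{Im}D$ are convex combinations of unitary conjugates of $\pm D_0$, where $D_0=\mathrm{diag}(1,-1,1,-1,\dots)$. It suffices to prove the bound $28h$ for $X^{(0)}=D_0$.

By Lemma \ref{lem:gauss}(ii), or by \cite{Male}, $(D_0,G_1,\dots,G_n)$ converges strongly to a free family $(x_0,s_1,\dots,s_n)$. Here $\|x_0\|=1$, $\varphi(x_0)=0$, and the $s_k$ are standard semicircular. Approximating the exponentials by polynomials and using uniform integrability, we get $\E\|\Delta\|\to\|\delta\|$, where
\[
x_k=e^{\ii hs_k}x_{k-1}e^{-\ii hs_k},\qquad\delta=x_n-\ii h\sum_k\lambda^{n-k}[s_k,x_{k-1}] .
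\]
Write $\frac12[s_k,[s_k,x_{k-1}]]=x_{k-1}+m_k$, with
\[
m_k=\tfrac12(s_k^2-1)x_{k-1}+\tfrac12x_{k-1}(s_k^2-1)-s_kx_{k-1}s_k .
\]
Taylor's formula gives $x_k=\lambda x_{k-1}+\ii h[s_k,x_{k-1}]-h^2m_k+\epsilon_k$, where $\|\epsilon_k\|\le(4h)^3/6\le11h^3$. Therefore
\[
\delta=\lambda^nx_0-h^2\sum_k\lambda^{n-k}m_k+\sum_k\lambda^{n-k}\epsilon_k .
\]
Since $\varphi(x_{k-1})=0$, inequality \eqref{eq:BG2} gives
\[
\Big\|\sum_k\lambda^{n-k}m_k\Big\|\le16\Big(\sum_{j\ge0}\lambda^{2j}\Big)^{1/2}\le\frac{16}h .
\]
As $\sum_{j\ge0}\lambda^j=h^{-2}$, we conclude that $\|\delta\|\le h+16h+11h$.
\end{proof}

\section{Main Results}

Let $a$ run through a finite set with an involution $a\mapsto\bar a$. We consider random matrices $\mathbf X=(X_a)$ and deterministic permutations $(\sigma_a)$ with $X_{\bar a}=X_a^*$ and $\sigma_{\bar a}=\tilde\sigma_a$. Any finite family can be put in this form by adding its adjoints. Repetitions among the $X_a$ or the $\sigma_a$ are allowed.

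\begin{theorem}\label{thm:general}
Let $\mathbf X$ be unitarily invariant. Suppose that, almost surely, $\limsup_N\|X_a\|<\infty$ for all $a$ and $\mathbf X$ converges in distribution to a non-random family $\mathbf x$. Put
\[
Y_a=(X_a^\circ)^{\sigma_a},\qquad\kappa_{ab}=\varphi(x_ax_b^*)-\varphi(x_a)\varphi(x_b^*).
\]
Assume that $r(\sigma_a)\to0$ for all $a$ and that, for some numbers $c_{ab}$,
\begin{equation}\label{eq:hyp}
\|\kappa_{ab}K(\sigma_a,\sigma_b)-c_{ab}I\|_2\to0\qquad\text{for all }a,b .
\end{equation}
Let $\mathbf y$ be a semicircular system, free from $\mathbf x$, with $y_{\bar a}=y_a^*$ and $\varphi(y_ay_b^*)=c_{ab}$. Then the following hold almost surely.
\begin{enumerate}
\item[(i)] $(\mathbf X,\mathbf Y)\to(\mathbf x,\mathbf y)$ in distribution.
\item[(ii)] If \eqref{eq:hyp} holds in operator norm, then $\mathbf Y\to\mathbf y$ strongly.
\item[(iii)] If \eqref{eq:hyp} holds in operator norm, $\|K(\sigma_a,\id)\|\to0$ for all $a$, and $\mathbf X\to\mathbf x$ strongly almost surely, then $(\mathbf X,\mathbf Y)\to(\mathbf x,\mathbf y)$ strongly.
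\end{enumerate}
\end{theorem}

Part (ii) allows $\mathbf X$ itself to have outliers. For powers of a Haar unitary, all the conditions on the permutations are necessary.

\begin{theorem}\label{thm:haar}
Let $U$ be an $N\times N$ Haar unitary, let $\tau_1,\dots,\tau_P$ be sequences of permutations of $[N]^2$, and put
\[
\mathbf F=\big((U^l)^{\tau_a}:\ l\ge1,\ 1\le a\le P\big).
\]
Let $\mathbf c=(c_{l,a})$ be free circular elements of variance $1$, free from a Haar unitary element $u$.
\begin{enumerate}
\item[(i)] The following are equivalent:
\begin{enumerate}
\item[(a)] $(U,\mathbf F)\to(u,\mathbf c)$ in distribution, almost surely;
\item[(b)] $\E\tr Q(U,\mathbf F)\to\varphi(Q(u,\mathbf c))$ for every polynomial $Q$;
\item[(c)] the limit in \emph{(b)} holds for the $*$-monomials of degree four in $U^{\tau_1},\dots,U^{\tau_P}$;
\item[(d)] $r(\tau_a)\to0$ for all $a$, and $\|K(\tau_a,\tau_b)\|_2+\|K(\tilde\tau_a,\tilde\tau_b)\|_2\to0$ for all $a\ne b$.
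\end{enumerate}
\item[(ii)] $\mathbf F\to\mathbf c$ strongly, almost surely, if and only if $r(\tau_a)\to0$ for all $a$ and
\[
\|K(\tau_a,\tau_b)\|+\|K(\tilde\tau_a,\tilde\tau_b)\|\to0\qquad\text{for all }a\ne b .
\]
\item[(iii)] $(U,\mathbf F)\to(u,\mathbf c)$ strongly, almost surely, if and only if the conditions in \emph{(ii)} hold and $\|K(\tau_a,\id)\|+\|K(\tilde\tau_a,\id)\|\to0$ for all $a$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:popa}
Statement (b) is the conclusion of \cite[Theorem 4.3]{Popa}. The hypotheses there are as follows.
\begin{enumerate}
\item[(P1)] Each $\tau_a$ maps at most $m_N=o(N)$ positions of any row or column into any one row or column.
\item[(P2)] For $a\ne b$, only $o(N^2)$ triples satisfy $\tau_a(i_1,i_2)\in\{\tau_b(i_1,i_3),\tau_b(i_3,i_2)\}$.
\end{enumerate}
They imply (d). In each of the two counts defining $r(\tau_a)$, (P1) leaves at most $m_N$ choices of $j'$ for given $i,i',j$, so $r(\tau_a)\le2m_N/N$. Condition (P2) says that the entries of $K(\tau_a,\tau_b)$ and $K(\tilde\tau_a,\tilde\tau_b)$, which lie in $[0,1]$, have sum $o(N)$. Condition (d) asks this only of their squares. Section \ref{sec:shear} gives an example where (d) holds and both (P1) and (P2) fail.
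\end{remark}

We prove Theorem \ref{thm:general} first for $\mathbf X=V\mathbf DV^*$, where the $D_a$ are deterministic traceless contractions. The next two lemmas are stated in this setting, under the assumptions $r(\sigma_a)\to0$ and \eqref{eq:hyp}.

Fix $h$ and $n$, and apply the construction of Section \ref{sec:decomp} to each $X_a^{(0)}=VD_aV^*$. Then $\mathbf X^{(k)}=V_k\mathbf DV_k^*$, where $V_k=e^{\ii hG_k}\cdots e^{\ii hG_1}V$ is again Haar distributed. Put
\[
\mathbf G=(\mathbf X^{(0)},G_1,\dots,G_n),\qquad Y_a^{(k)}=(Z_a^{(k)})^{\sigma_a}.
\]
The family $\mathbf G$ is unitarily invariant, and $(Y_a^{(k)})^*=Y_{\bar a}^{(k)}$. Conditionally on $V,G_1,\dots,G_{k-1}$, the family $(G_k,G_k^T,\mathbf Y^{(k)})$ is Gaussian and flat, with $L=4$.

Hence there is an event $\Omega$, holding w.h.p., on which all $G_k$ and $Y_a^{(k)}$ have norm at most a fixed constant. On $\Omega$, every polynomial in $\mathbf G$, the $\mathbf X^{(k)}$ and the $\mathbf Y^{(k)}$ has norm $O(1)$ and is $O(1)$-Lipschitz in $(V,G_1,\dots,G_n)$ for the Hilbert--Schmidt norms. Also, on $\Omega$, each $X_a^{(k)}$ can be approximated in norm by polynomials in $\mathbf G$, uniformly in $N$.

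Let $\E_k$ denote integration over $G_k$, and write $X_a$ for $X_a^{(k-1)}$ in the next three displays. The linear map $G_k\mapsto Z_a^{(k)}$ has matrix $\Sigma_a=\ii(I\otimes X_a^T-X_a\otimes I)$. Moreover, $\Sigma_a\Sigma_b^*=2\tr(D_aD_b^*)I+\Sigma_{ab}$, where
\[
\Sigma_{ab}=(X_aX_b^*)^\circ\otimes I+I\otimes\big((X_b^*X_a)^\circ\big)^T-X_a\otimes(X_b^*)^T-X_b^*\otimes X_a^T .
\]
Each term of $\Sigma_a$ and of $\Sigma_{ab}$ is a bounded multiple of an elementary matrix built from $V_{k-1}$. For $A$ not depending on $G_k$,
\begin{align}
\E_k\big[Y_a^{(k)}A(Y_b^{(k)})^*\big]&=2\tr(D_aD_b^*)\,\eta_{\sigma_a,\sigma_b}(A)+\eta^{\Sigma_{ab}}_{\sigma_a,\sigma_b}(A),\label{eq:cov1}\\
\E_k\big[Y_a^{(k)}A(G_k^\rho)^*\big]&=\eta^{\Sigma_a}_{\sigma_a,\rho}(A).\label{eq:cov2}
\end{align}
For $\rho=\id$, the definition of $\eta$ turns \eqref{eq:cov2} into
\begin{equation}\label{eq:cov3}
\E_k\big[Y_a^{(k)}AG_k\big]=\ii\,\eta_{\sigma_a,\id}(AX_a)-\ii\,\eta_{\sigma_a,\id}(A)X_a .
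\end{equation}

\begin{lemma}\label{lem:weak}
In probability, $(\mathbf G,\mathbf Y^{(1)},\dots,\mathbf Y^{(n)})$ converges in distribution to
\[
(\mathbf x,s_1,\dots,s_n,\mathbf y^{(1)},\dots,\mathbf y^{(n)}),
\]
where these $2n+1$ families are free, the $s_k$ are standard semicircular, and each $\mathbf y^{(k)}$ is distributed as $\sqrt2\,\mathbf y$.

Moreover, let $A$ be a polynomial in $\mathbf G,\mathbf Y^{(1)},\dots,\mathbf Y^{(n)}$, let $B$ be a polynomial in some $\mathbf X^{(k)}$, and let $M,M'$ be arbitrary sequences of deterministic contractions. Then, in probability,
\begin{align}
\tr(A^\circ M)&\to0,\label{eq:w1}\\
\tr(AMB^\circ M')-\tr(M)\tr(M')\tr(AB^\circ)&\to0,\label{eq:w2}\\
\tr\big(AM(B^\circ)^TM'\big)&\to0 .\label{eq:w3}
\end{align}
\end{lemma}

\begin{proof}
Write $x_a=\sum_m\beta_{am}e_m$, with finitely many self-adjoint $e_m$ that are orthonormal in $L^2(\varphi)$. With new independent GUE matrices $\hat G_{k,m}$, put $\hat Y_a^{(k)}=\sqrt2\sum_m\beta_{am}\hat G_{k,m}^{\sigma_a}$. This family is flat, and
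\begin{equation}\label{eq:hat}
\E\big[\hat Y_a^{(k)}W(\hat Y_b^{(k')})^*\big]=2\delta_{k,k'}\kappa_{ab}\,\eta_{\sigma_a,\sigma_b}(W).
\end{equation}
Taking $W=I$ shows that $(c_{ab})$ is a limit of covariances, so $\mathbf y$ exists.

Let $T$ be a polynomial in $\mathbf G$, the transposes of its members, and $M,M'$. We claim that replacing every $\mathbf Y^{(k)}$ by $\hat{\mathbf Y}^{(k)}$ changes $\tr(AT)$ by $o(1)$ in probability. Make the replacements in the order $k=n,n-1,\dots,1$. At step $k$, condition on all the independent matrices except $G_k$ and the $\hat G_{k,m}$. The families $\mathbf Y^{(j)}$ with $j<k$ are then fixed, and those with $j>k$ have already been removed.

We are thus comparing the flat families $(G_k,G_k^T,\mathbf Y^{(k)})$ and $(G_k,G_k^T,\hat{\mathbf Y}^{(k)})$. Apply \eqref{eq:unif2} to \eqref{eq:cov1}, and to \eqref{eq:cov2} with $\rho=\id$ and $\rho=t$. Since $\tr(D_aD_b^*)\to\kappa_{ab}$, the covariance maps of the two families differ w.h.p.\ by $o(1)$ as operators on $(M_N,\|\cdot\|_2)$. By \eqref{eq:flat} and telescoping, the corresponding terms $\tr W_\pi$ in Lemma \ref{lem:gauss}(i) differ by $o(1)$. This proves the claim.

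By Lemma \ref{lem:gauss}(i), $\mathbf G$ converges in distribution to $(\mathbf x,s_1,\dots,s_n)$, in probability. A polynomial $W$ in $\mathbf G$ is unitarily invariant and bounded w.h.p. Since $\sum_{j,j'}\|\eta_{\sigma,\rho}(E_{jj'})\|_{\HS}^2=1$, inequality \eqref{eq:lin} gives $\|\eta_{\sigma,\rho}(W^\circ)\|_{\HS}\to0$ in probability. By \eqref{eq:hyp}, the right side of \eqref{eq:hat} is therefore within $o(1)$, in $\|\cdot\|_2$, of the scalar
\begin{equation}\label{eq:scalar}
2\delta_{k,k'}c_{ab}\lim_N\tr W .
\end{equation}
Now condition on $\mathbf G$ and apply Lemma \ref{lem:gauss}(i) to the matrices $\hat Y_a^{(k)}$. The factor $T$ lies outside all the pairs. Evaluating the pairs from the inside out, we obtain
\begin{equation}\label{eq:Aprime}
\tr(AT)-\tr(A'T)\to0\quad\text{in probability}.
\end{equation}
Here $A'$ is the polynomial in $\mathbf G$ obtained from $A$ by summing over non-crossing pairings with the rule \eqref{eq:scalar}; it does not depend on $T$. This rule is the moment formula for a semicircular system free from $(\mathbf x,s_1,\dots,s_n)$. So $T=I$ gives the first assertion.

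For the remaining assertions, we may assume by approximation that $B$ is a polynomial in $\mathbf G$. By \eqref{eq:Aprime}, we may then replace $A$ by $A'$. The pair $(A',B^\circ)$ is unitarily invariant and bounded w.h.p. It therefore suffices to treat $(A',B^\circ)=(VDV^*,VD'V^*)$ with bounded deterministic $D,D'$ and $\Tr D'=0$. In this case $\E\tr(A'^\circ M)=0$, and \eqref{eq:two} gives
\begin{align*}
\E\tr(A'MB^\circ M')&=\frac{\tr(DD')}{N^2-1}\big(\Tr M\,\Tr M'-\tr(MM')\big),\\
\E\tr\big(A'M(B^\circ)^TM'\big)&=\frac{\tr(DD')}{N^2-1}\big(\Tr(M^TM')-\tr(MM')\big)=O(N^{-1}).
\end{align*}
The three traces concentrate around their means by (B).
\end{proof}

The next lemma passes from traces to operator norms. The difficulty is that $|\xi|_\sigma$ need not be small for every unit vector $\xi$, even when $r(\sigma)\to0$. Lemma \ref{lem:entropy} shows that only $e^{o(N)}$ vectors need separate treatment.

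\begin{lemma}\label{lem:strong}
Let $A$ be a polynomial in $\mathbf G,\mathbf Y^{(1)},\dots,\mathbf Y^{(n)}$. The following limits hold in probability.
\begin{enumerate}
\item[(i)] $\|\eta_{\sigma,\rho}(A)-\tr(A)K(\sigma,\rho)\|\to0$, for arbitrary $\sigma,\rho$.
\item[(ii)] $\|\eta^{\Sigma_{ab}}_{\sigma_a,\sigma_b}(A)\|\to0$, provided that $A$ involves only $\mathbf Y^{(1)},\dots,\mathbf Y^{(n)}$ or that $\|K(\sigma_a,\id)\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\xi,\zeta$ in the unit ball, \eqref{eq:R} gives $\xi^*\eta_{\sigma,\rho}(A^\circ)\zeta=\tr(A^\circ M)$ with a deterministic contraction $M$. This tends to $0$ in probability by \eqref{eq:w1}. The convergence is uniform in $\xi,\zeta$, because \eqref{eq:w1} holds for every sequence $M$. The function is $O(N^{-1/2})$-Lipschitz on $\Omega$. Apply Lemma \ref{lem:union} to a product of two $\frac14$-nets.

(ii) Write $\sigma=\sigma_a$ and $\rho=\sigma_b$. Let $\Sigma$ be one of the four terms of $\Sigma_{ab}$, and put $f_{\xi,\zeta}=\xi^*\eta^\Sigma_{\sigma,\rho}(A)\zeta$. We first show that, for every $\varepsilon>0$,
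\begin{equation}\label{eq:fixed}
\sup_{\|\xi\|,\|\zeta\|\le1}\Prob(|f_{\xi,\zeta}|>\varepsilon)\to0 .
\end{equation}
It suffices to consider an arbitrary deterministic sequence of unit vectors $\xi,\zeta$. If both tensor factors of $\Sigma$ are traceless, use \eqref{eq:R} and Lemma \ref{lem:second}(i).

If $\Sigma=I\otimes(B^\circ)^T$, then for each fixed $q$, \eqref{eq:R} and Lemma \ref{lem:second}(ii) give
\[
\Big|f_{\xi,\zeta}-\sum_{m<q}\tr\big(A\,\overline{S'_m}\,B^\circ S_m^T\big)\Big|\le\|A\|_2\,\theta_q,\qquad\E\theta_q^2\le C/q .
\]
By \eqref{eq:w2}, the $m$-th summand equals $\tr(\overline{S'_m})\tr(S_m)\tr(AB^\circ)+o(1)$ in probability. If $A$ involves only the $\mathbf Y^{(k)}$, then $\tr(AB^\circ)\to0$ by the freeness in Lemma \ref{lem:weak}. In the other case, $|\tr S_m|\le\|K(\sigma,\id)\|\to0$ by \eqref{eq:S}. Letting $N\to\infty$ and then $q\to\infty$ gives $f_{\xi,\zeta}\to0$ in probability. If $\Sigma=B^\circ\otimes I$, the summands are $\tr(A\,\overline{S'_m}(B^\circ)^TS_m^T)$, and they tend to $0$ by \eqref{eq:w3}. This proves \eqref{eq:fixed}.

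By Lemma \ref{lem:entropy}, the Euclidean unit ball contains $\varepsilon$-nets $\mathcal N$ and $\mathcal N'$, for $|\cdot|_\sigma$ and $|\cdot|_\rho$ respectively, with $e^{o(N)}$ points. By \eqref{eq:R}, the functions $f_{\xi,\zeta}$ are $O(1)$-Lipschitz on $\Omega$, uniformly for $\xi,\zeta$ in the unit ball. Lemma \ref{lem:union} and \eqref{eq:fixed} show that, w.h.p., $|f_{\xi_0,\zeta_0}|\le2\varepsilon$ for all $(\xi_0,\zeta_0)\in\mathcal N\times\mathcal N'$.

Given unit vectors $\xi,\zeta$, choose net points with $|\xi-\xi_0|_\sigma\le\varepsilon$ and $|\zeta-\zeta_0|_\rho\le\varepsilon$. On the event where \eqref{eq:unif} also holds,
\[
|f_{\xi,\zeta}|\le|f_{\xi_0,\zeta_0}|+|f_{\xi-\xi_0,\zeta}|+|f_{\xi_0,\zeta-\zeta_0}|\le2\varepsilon+C\varepsilon\|A\|_2 .
\]
Since $\|A\|_2$ is bounded on $\Omega$ and $\varepsilon$ is arbitrary, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
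In Steps 1 and 2 we keep the setting of the two lemmas, and all limits are in probability.

\emph{Step 1: the commutators.} Under the hypothesis of (ii), the families $\mathbf Y^{(1)},\dots,\mathbf Y^{(n)}$ converge jointly and strongly. Indeed, suppose that this is known for the first $k-1$ of them, and let $A$ be a polynomial in those. By \eqref{eq:cov1} and Lemma \ref{lem:strong},
\begin{equation}\label{eq:ind}
\big\|\E_k\big[Y_a^{(k)}A(Y_b^{(k)})^*\big]-2c_{ab}\tr(A)I\big\|\to0 .
\end{equation}
Lemma \ref{lem:gauss}(ii), applied conditionally on $V,G_1,\dots,G_{k-1}$, gives the statement for the first $k$ families.

Under the hypotheses of (iii), the whole convergence in Lemma \ref{lem:weak} is strong. The induction now starts from $\mathbf X^{(0)}$ and adds $(G_k,\mathbf Y^{(k)})$ at step $k$. Let $A$ be a polynomial in $\mathbf X^{(0)}$ and the $G_j,\mathbf Y^{(j)}$ with $j<k$. Then \eqref{eq:ind} holds by the second alternative in Lemma \ref{lem:strong}(ii), and $\E_k[G_kAG_k]=\tr(A)I$. The mixed covariance \eqref{eq:cov3} tends to $0$ in norm by Lemma \ref{lem:strong}(i), because $\|K(\sigma_a,\id)\|\to0$. Here we approximate $X_a^{(k-1)}$ by polynomials in $\mathbf G$ and use the bound in \eqref{eq:R}. The mixed covariance in the opposite order is handled by taking adjoints. So Lemma \ref{lem:gauss}(ii) applies again.

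\emph{Step 2: letting $h\to0$.} Since $\mathbf X^{(n)}$ has the law of $V\mathbf DV^*$, we may take $\mathbf X=\mathbf X^{(n)}$. Put $\mathbf Y'=h\sum_k\lambda^{n-k}\mathbf Y^{(k)}$. By Lemma \ref{lem:weak} and Step 1, each of the statements (i)--(iii) holds, under its own hypotheses, with $\mathbf Y'$ in place of $\mathbf Y$ and $\gamma\mathbf y$ in place of $\mathbf y$, where
\[
\gamma^2=2h^2\sum_{j=0}^{n-1}\lambda^{2j}=\frac{2(1-\lambda^{2n})}{2-h^2}\longrightarrow1\qquad(h\to0).
\]
Now $Y_a-Y'_a=\Delta_a^{\sigma_a}$, and $\Delta_a$ is traceless and unitarily invariant. By Lemmas \ref{lem:bounded} and \ref{lem:decomp}, we have $\|Y_a\|\le C_0$ w.h.p., and
\[
\limsup_N\Prob\big(\|Y_a-Y'_a\|>\sqrt h\big)\le56C_0\sqrt h .
\]
Polynomials are uniformly norm-continuous on bounded sets. Letting $h\to0$ proves (i)--(iii) in probability. By centering and rescaling, the same holds for $V\mathbf DV^*$ whenever $\mathbf D$ is a bounded deterministic sequence with the required convergence.

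\emph{Step 3: general $\mathbf X$ and almost sure convergence.} Fix a polynomial $Q$ and an integer $L$. Let $\Psi$ be the nearest point projection, for $\|\cdot\|_{\HS}$, onto the convex set $\{A:\|A\|\le2C_0L\}$. It is $1$-Lipschitz. For a tuple $\mathbf D$ with $\max_a\|D_a\|\le L$, let $f(\mathbf D)$ be the normalized trace or the norm, as the case requires, of
\[
Q\Big(\mathbf D,\big(\Psi((D_a^\circ)^{\sigma_a})\big)_a\Big).
\]
In case (ii), $Q$ involves only the second group of variables. The function $V\mapsto f(V\mathbf DV^*)$ is bounded and Lipschitz, with constants depending only on $Q$ and $L$. Let $\bar f(\mathbf D)$ be its mean.

Consider the event that $\max_a\|X_a\|\le L$ and that either $|f(\mathbf X)-\bar f(\mathbf X)|>\varepsilon$ or $\Psi(Y_a)\ne Y_a$ for some $a$. By unitary invariance, (B) and Lemma \ref{lem:bounded}, its probability is exponentially small in $N$. So almost surely it occurs only finitely often.

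For almost every outcome $\omega$ with $\max_a\|X_a\|\le L$ eventually, Step 2 applies to the deterministic sequence $\mathbf D=\mathbf X(\omega)$. With Lemma \ref{lem:bounded} and bounded convergence, it shows that $\bar f(\mathbf X(\omega))$ tends to the trace or the norm of $Q(\mathbf x,\mathbf y)$. To finish, let $L$ run through the integers and $Q$ through the polynomials with coefficients in $\mathbb Q+\ii\mathbb Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:haar}]
For $l\ne0$, the variable $\tr U^l$ has mean zero and is $|l|N^{-1/2}$-Lipschitz. As $\|I^\sigma\|\le\sqrt N$, (B) gives
\[
\Prob\big(\|(U^l)^\sigma-((U^l)^\circ)^\sigma\|>\varepsilon\big)\le4e^{-cN\varepsilon^2/l^2}.
\]
So centering the powers affects none of the limits. Likewise $\tr U^l\to0$ almost surely. Hence $U\to u$ strongly, since the spectrum of $u$ is the whole circle.

The norms of the permuted powers never exceed $\sqrt N$, and by Lemma \ref{lem:bounded} they are bounded outside an event of exponentially small probability. Thus traces and norms of polynomials are uniformly integrable. In particular (a) implies (b), and (b) trivially implies (c).

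\emph{Sufficiency.} Fix $p$ and apply Theorem \ref{thm:general} with the indices $(l,a)$, $1\le|l|\le p$. Take $X_{l,a}=U^l$, with permutation $\tau_a$ for $l>0$ and $\tilde\tau_a$ for $l<0$. The covariance $\kappa$ equals $\delta_{l,l'}$. So (d) gives \eqref{eq:hyp} with limit covariance $\delta_{l,l'}\delta_{a,b}$, which is that of a free circular family and its adjoints. This proves that (d) implies (a), and the ``if'' parts of (ii) and (iii) follow in the same way.

\emph{Necessity in (i).} Apply (A) with $p=2$ to
\[
\tr\big(U^\sigma(U^\rho)^*U^\rho(U^\sigma)^*\big)=\frac1N\sum_{i,i',j,j'}U_{\sigma(i,j)}\overline{U_{\rho(i',j)}}\,U_{\rho(i',j')}\overline{U_{\sigma(i,j')}} .
\]
The two terms that match row and column indices in the same way count $N^3$ and $N^3\|K(\sigma,\rho)\|_2^2$ quadruples. The other two count $\|J_\sigma J_\rho^*\|_{\HS}^2$ and $\|J_{t\sigma}J_{t\rho}^*\|_{\HS}^2$ quadruples. The expectation is therefore
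\begin{equation}\label{eq:fourth}
\frac{N^2}{N^2-1}\Big(1+\|K(\sigma,\rho)\|_2^2-\frac{\|J_\sigma J_\rho^*\|_{\HS}^2+\|J_{t\sigma}J_{t\rho}^*\|_{\HS}^2}{N^4}\Big).
\end{equation}
For $\rho=\sigma$ this reads
\begin{equation}\label{eq:fourth1}
\E\tr|U^\sigma|^4=\frac{N^2}{N^2-1}\big(2-r(\sigma)\big).
\end{equation}
The fourth moment of a circular element is $2$, so (c) gives $r(\tau_a)\to0$. By Cauchy--Schwarz, the last fraction in \eqref{eq:fourth} is at most $\sqrt{r(\sigma)r(\rho)}$. For $\sigma=\tau_a$ and $\rho=\tau_b$ with $a\ne b$, (c) says that \eqref{eq:fourth} tends to $1$. Hence $\|K(\tau_a,\tau_b)\|_2\to0$. The same argument for $(U^{\tau_a})^*=(U^*)^{\tilde\tau_a}$ completes the proof of (d).

\emph{Necessity in (ii) and (iii).} Strong convergence implies (c), so $r(\tau_a)\to0$. Let $\sigma=\tau_a$, and let $\rho=\tau_b$ with $b\ne a$; in case (iii) we also allow $\rho=\id$. Put $W_l=((U^l)^\circ)^\sigma\big(((U^l)^\circ)^\rho\big)^*$. By \eqref{eq:two},
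\[
\E W_l=\frac{N^2\,\E\|(U^l)^\circ\|_2^2}{N^2-1}\Big(K(\sigma,\rho)-N^{-2}I^\sigma(I^\rho)^*\Big)=K(\sigma,\rho)+o(1)
\]
in operator norm. Let $z_l$ be the limit of $(U^l)^\rho$, namely $c_{l,b}$ or $u^l$. These elements have norm at most $2$ and are free from the $c_{l,a}$. Write each $c_{l,a}$ as $(s+\ii s')/\sqrt2$ and use \eqref{eq:BG1}. For every $p$ we obtain
\[
\limsup_N\|K(\sigma,\rho)\|\le\lim_N\E\Big\|\frac1p\sum_{l=1}^pW_l\Big\|=\Big\|\frac1p\sum_{l=1}^pc_{l,a}z_l^*\Big\|\le\frac{4\sqrt2}{\sqrt p}.
\]
Thus $\|K(\sigma,\rho)\|\to0$. The same argument for the adjoints gives $\|K(\tilde\sigma,\tilde\rho)\|\to0$.
\end{proof}

Taking $P=1$ and using \eqref{eq:fourth1}, we obtain a fourth moment theorem.

\begin{corollary}
For any sequence $\sigma$ of entry permutations, $\E\tr|U^\sigma|^4\to2$ if and only if the family $((U^l)^\sigma)_{l\ge1}$ converges strongly, almost surely, to a free circular family. In that case the family is almost surely asymptotically free from $U$, and $\|(U^l)^\sigma\|\to2$ for every $l\ge1$. This applies in particular whenever \emph{(P1)} holds.
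\end{corollary}

\section{Particular Cases}

\subsection{Partial transposes}
Let $N=bd$, identify $[N]$ with $[b]\times[d]$, and put
\[
\Gamma\big((\alpha_1,\beta_1),(\alpha_2,\beta_2)\big)=\big((\alpha_1,\beta_2),(\alpha_2,\beta_1)\big).
\]
After reordering indices, $J_\Gamma$ is the tensor product of a rank one matrix of norm $b$ and a $d^2\times d^2$ permutation matrix. For $J_{t\Gamma}$ the roles of $b$ and $d$ are exchanged. Hence $r(\Gamma)=b^{-2}+d^{-2}$. Also $\tilde\Gamma=\Gamma$, $I^\Gamma=I$ and $K(\Gamma,\id)=d^{-1}I$. Theorem \ref{thm:general} gives the following; for the corresponding convergence of moments, see \cite{MP,NP}.

\begin{corollary}
Let $b,d\to\infty$, at arbitrary rates, and let $\mathbf X$ be as in Theorem \ref{thm:general}. Almost surely, $(X_a^\Gamma)$ converges strongly to $(\varphi(x_a)1+y_a)$, where $\mathbf y$ is a semicircular system with $\varphi(y_ay_{a'}^*)=\kappa_{aa'}$. If $\mathbf X\to\mathbf x$ strongly, almost surely, then the strong convergence holds jointly with $\mathbf X$, with $\mathbf y$ free from $\mathbf x$.
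\end{corollary}

For example, let $X\ge0$ be such a matrix, with limiting mean $m>0$ and variance $v$. The extreme eigenvalues of $X^\Gamma$ tend to $m\pm2\sqrt v$. So the state $\varrho=X/\Tr X$ eventually has positive partial transpose if $\lim N\Tr\varrho^2<5/4$, and eventually does not if this limit exceeds $5/4$. For Wishart matrices this is Aubrun's threshold \cite{Aub}. For the projection onto a uniformly random subspace of dimension $\sim\theta N$, the threshold is $\theta=4/5$.

\subsection{Mixing map}
Let $N=n^2$, let $\Gamma$ be as above with $b=d=n$, and put
\[
\mu\big((\alpha_1,\beta_1),(\alpha_2,\beta_2)\big)=\big((\alpha_1,\alpha_2),(\beta_1,\beta_2)\big).
\]
Then $\tilde\mu$ sends the same position to $((\beta_2,\beta_1),(\alpha_2,\alpha_1))$. The non-zero entries of $J_\mu$ form $n^2$ all-ones blocks of size $n\times n$, in disjoint rows and columns, and so do those of $J_{t\mu}$. Hence $r(\mu)=2/N$. Solving the equations that define $K$ gives
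\[
K(\mu,\id)=K(\tilde\mu,\id)=n^{-1}I,\qquad K(\mu,\tilde\mu)=K(\mu,\Gamma)=n^{-2}I,\qquad K(\tilde\mu,\Gamma)=n^{-1}\mathsf F,
\]
where $\mathsf F$ is the flip on $\C^n\otimes\C^n$. Apply Theorem \ref{thm:haar}(iii) to $\mu,\tilde\mu,\Gamma$, and note that $(U^{-l})^\mu=((U^l)^{\tilde\mu})^*$.

\begin{corollary}
Almost surely, the family consisting of $U$, the matrices $(U^l)^\mu$ with $l\in\mathbb Z\setminus\{0\}$, and the matrices $(U^l)^\Gamma$ with $l\ge1$ converges strongly to a free family made of a Haar unitary and circular elements of variance $1$.
\end{corollary}

This answers the question of \cite{MLZ} at the level of operator norms. In particular, the largest normalized operator Schmidt coefficient of $U^l$, which is $n^{-2}\|(U^l)^\mu\|^2$, equals $(4+o(1))n^{-2}$ almost surely for each $l\ne0$.

\subsection{Shears}\label{sec:shear}
Let $N>P$ be prime, identify $[N]$ with $\mathbb Z/N\mathbb Z$, and put $\tau_a(i,j)=(i,j+ai)$ for $0\le a\le P$, so that $\tau_0=\id$. For $a\ge1$, the matrix $J_{\tau_a}$ has $N$ non-zero rows, with disjoint supports of size $N$, and $J_{t\tau_a}$ is a permutation matrix. Thus $r(\tau_a)=N^{-1}+N^{-2}$.

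For $a\ne b$ we have $K(\tau_a,\tau_b)=E_{00}$, and all entries of $K(\tilde\tau_a,\tilde\tau_b)$ equal $1/N$. Both are rank one projections, so they have $\|\cdot\|_2=N^{-1/2}$ and $\|\cdot\|=1$.

Every row is mapped onto itself, so (P1) fails. The entries of $K(\tilde\tau_a,\tilde\tau_b)$ have sum $N$, so (P2) fails as well. Nevertheless, by Theorem \ref{thm:haar}(i), the matrices $(U^l)^{\tau_a}$ with $l\ge1$ and $1\le a\le P$ are almost surely asymptotically free circular and free from $U$. By (ii), they converge strongly if $P=1$, but not if $P\ge2$. By (iii), the convergence jointly with $U$ is not strong even for $P=1$. So the three criteria of Theorem \ref{thm:haar} are pairwise inequivalent.

\end{document}
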